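\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cp}{{\sf p}}
\newcommand{\m}{^{-1}}
\newcommand{\bo}{\partial}
\newcommand{\cala}{\mathcal A}
\newcommand{\calc}{\mathcal C}
\newcommand{\calf}{\mathcal F}
\newcommand{\calg}{\mathcal G}
\newcommand{\calq}{\mathcal Q}
\newcommand{\calt}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Out}{\operatorname{Out}}

\begin{document}

\title[Subword complexity of geometric trees]{A Pansiot-type subword complexity theorem for geometric actions of free groups on $\R$-trees}
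\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hilion and Levitt found the possible subword complexities of the laminations associated to an automorphism of a free group $F$. We determine the complexity of the lamination dual to any geometric $\R$-tree with dense orbits in the boundary of Outer space, including the trees of Levitt type. It is linear if the action is free, quadratic if it is not free and point stabilizers are cyclic, and exponential otherwise. In the linear case the asymptotic slope is bounded in terms of the rank of $F$ alone. We prove a similar theorem for points of $\bo F$. No such list exists for non-geometric trees: the complexity of a free action may exceed any given subexponential function infinitely often.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a free group of rank $N\ge2$, with a basis $\cala$. A point $X$ of the boundary $\bo F$ is a right-infinite reduced word on $\cala^{\pm1}$. A \emph{lamination} $L$ is a non-empty closed set of bi-infinite reduced words, called leaves, which is invariant under the shift and under inversion. The \emph{complexity} $\cp_X(n)$, or $\cp_L(n)$, is the number of distinct words of length $n$ appearing in $X$, or in the leaves of $L$. We call it linear or quadratic if it lies between two positive multiples of $n$ or of $n^2$. These properties, like exponential growth, do not depend on the basis \cite{HL}.

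Pansiot \cite{Pa} showed that a non-periodic word generated by a substitution has complexity of order $n$, $n\log\log n$, $n\log n$, or $n^2$. Hilion and Levitt \cite{HL} obtained the same list for attracting fixed points and attracting laminations of automorphisms of $F$. Both proofs use the self-similarity provided by the substitution or the automorphism.

Most laminations of interest in free groups are not self-similar. They come from the boundary of Outer space, whose points are actions of $F$ on $\R$-trees. In this paper a \emph{tree} is an $\R$-tree $T$, not reduced to a point, on which $F$ acts minimally by isometries, with dense orbits and trivial arc stabilizers. It has a \emph{dual lamination} $L(T)$, made of the limits of conjugacy classes whose translation length tends to $0$ \cite{CHL2}. This generalizes geodesic laminations on surfaces, and the attracting lamination of a fully irreducible automorphism is contained in the lamination dual to its repelling tree. What is the complexity of $L(T)$?

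We answer this question for \emph{geometric} trees, those dual to a measured foliation on a finite 2-complex \cite{GL}. By Rips theory \cite{BF,GLP}, they are built from pieces of two kinds. The first kind comes from surfaces. There the complexity of a leaf is linear for a simple reason: each discontinuity of an interval exchange has a single backward orbit. The second kind was discovered by Levitt \cite{Le}, and is also called thin or exotic. Its orbits are trees which branch at all scales \cite{Ga}, and counting the points in the orbits of the discontinuities only gives a polynomial bound.

Linear bounds for pieces of Levitt type were known in special cases. One is the self-similar case, covered by \cite{HL}. Another is the family of interval translation maps of Bruin and Troubetzkoy, treated by Cassaigne (see \cite{BT}); for general interval translation maps, a polynomial bound is due to Boshernitzan and Kornfeld (see \cite{BK} and \cite[\S4.2]{LNSV}). In those examples the dynamics is that of a map. A geometric tree only provides a pseudogroup acting on a finite tree, with no rule telling a leaf which way to go.

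Our main result is the following. Throughout, $C_N$ denotes a number which depends only on the rank $N$.

\begin{thm}[Theorem \ref{lam}]\label{intro1}
Let $T$ be a geometric tree. The complexity of $L(T)$ is:
\begin{itemize}
\item linear, if the action is free;
\item quadratic, if the action is not free and all point stabilizers are cyclic;
\item exponential, otherwise.
\end{itemize}
In the first case there is a number $D$ such that $\cp_{L(T)}(n)\le C_Nn+D$ for all $n$.
\end{thm}

Thus $n\log\log n$ and $n\log n$ never occur. Only the additive constant $D$ depends on the tree and on the basis. The proof gives $C_N=2^{O(N^2)}$, which we do not expect to be optimal.

There is also a statement about points of $\bo F$. Levitt and Lustig \cite{LL} defined an equivariant map $\calq$ from $\bo F$ onto the union of the metric completion of $T$ and its boundary. Each point of $T$ is the image of some $X$, which need not be the end of a leaf. As with the fixed subgroup in \cite{HL}, one has to exclude the boundary of the stabilizer, where anything may happen.

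\begin{thm}[Theorem \ref{bord}]\label{intro2}
Let $T$ be a geometric tree, and $X\in\bo F$. If $\calq(X)\in T$ and $X\notin\bo\Stab(\calq(X))$, there is a number $D$ such that $n<\cp_X(n)\le C_Nn+D$ for all $n\ge1$.
\end{thm}

The uniformity of the slope gives information even in the self-similar case, where the constant provided by \cite{HL} depends on the automorphism.

\begin{cor}[Corollary \ref{para}]
If $\Phi\in\Out(F)$ is parageometric, the attracting lamination $\Lambda$ of $\Phi\m$ satisfies $\limsup \cp_\Lambda(n)/n\le C_N$.
\end{cor}

Finally, Theorem \ref{intro1} has no analogue for arbitrary trees.

\begin{thm}[Theorem \ref{nongeom}]\label{intro3}
Let $F$ have rank $3$, and let $f$ be a positive function with $\log f(n)=o(n)$. There is a tree $T$, with a free action, such that $\cp_{L(T)}(n)>f(n)$ for infinitely many $n$.
\end{thm}

Here is an outline of the proof of Theorems \ref{intro1} and \ref{intro2}. Away from finitely many orbits, a geometric tree is described by finitely many translations between intervals, whose orbit graph is a forest. We have to count the subwords of length $n$ read along paths in this forest (Proposition \ref{key}). The translations are the edges of a finite graph, and we argue by induction on its rank. We run the Rips machine until some edge carries a word of length at least $n$, and we remove that edge. The path then breaks into \emph{passages}, to which the induction applies.

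Two things could go wrong. First, there could be many different passages. This is how the nonlinear functions arise in Pansiot's theorem. We rule it out in Lemma \ref{passages}, by comparing the widths of the families of finite orbits one scale at a time. Second, the machine could erode the ends of the path for a long time without making any word longer. Lemma \ref{closing} shows that all such erosion can be done at the outset, at a linear cost.

The moves we use are those of Makanin and Rips \cite{BF,GLP}. Keeping track of them by a graph of bounded rank is an idea from the Rips induction of Coulbois and Hilion \cite{CH}. To get a slope depending only on $N$, we use the index theorems of \cite{GL} and \cite{CH}.

\section{Preliminaries}

\subsection{Graphs and words}

An oriented edge $e$ of a graph has an origin $o(e)$, a terminal vertex $t(e)$, and an opposite $\bar e$. Loops and multiple edges are allowed. All paths are reduced edge paths. The \emph{rank} of a finite connected graph is that of its fundamental group.

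A \emph{core graph} is a finite connected graph whose vertices have valence at least $2$. If one deletes an edge from a core graph of rank $\rho$, all components have rank less than $\rho$. If $\rho\ge2$, there are at most $2\rho-2$ vertices of valence $\ge3$, and they cut the graph into at most $3\rho-3$ \emph{natural edges}.

We write $\cp_u(n)$ for the number of subwords of length $n$ of a word $u$. We shall often use that
\[
\cp_{uv}(n)\le\cp_u(n)+\cp_v(n)+n,
\]
and that deleting a prefix or a suffix of length $k$ lowers $\cp_u(n)$ by at most $k$.

\subsection{Systems of translations}

\begin{dfn}[System]
A \emph{system} $S$ consists of a finite graph $\Gamma$, a copy $\R_v$ of $\R$ for each vertex $v$, and a non-empty bounded interval $I_e=[l_e,r_e)\subset\R_{o(e)}$ for each oriented edge $e$, such that $I_e$ and $I_{\bar e}$ have the same length. We denote by $\tau_e:I_e\to I_{\bar e}$ the translation. An unoriented edge, together with its two intervals, is a \emph{band}. The system is \emph{integral} if all $l_e$ and $r_e$ are integers.

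Each oriented edge also carries a \emph{label} $\lambda(e)$. It is a non-empty word on an alphabet with an involution, and $\lambda(\bar e)$ is its formal inverse. We let $\|S\|$ be the sum of the lengths of the labels of the bands.
\end{dfn}

The \emph{orbit graph} of $S$ has the disjoint union of the $\R_v$ as its vertex set, and has an edge from $x$ to $\tau_e(x)$ for each $e$ and each $x\in I_e$. To avoid confusion with $\Gamma$, we call its vertices \emph{points}, its edges \emph{links}, its components \emph{orbits}, and its paths \emph{trajectories}. A bi-infinite trajectory is a \emph{line}.

A trajectory $\gamma$ projects to a path in $\Gamma$. Its label is obtained by concatenating the labels of the edges, without any cancellation, and $\cp_\gamma$ is the complexity of this word.

Restricting a band to a half-open subinterval gives a \emph{sub-band}, which we view as a set of links. A finite union $E$ of disjoint sub-bands has a total length $|E|$.

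\begin{dfn}[Independent]
The system is \emph{independent} if its orbit graph is a forest.
\end{dfn}

\begin{rem}\label{aper}
In an independent system, the projection of an infinite trajectory is not eventually periodic. Indeed the intervals are bounded, so the total translation along a period would be $0$, and the trajectory would close up.
\end{rem}

\begin{dfn}[Straightening]\label{straight}
Let $S$ be a system on a connected graph of rank $\rho\ge2$. To \emph{straighten} $S$, delete the bands outside the core of $\Gamma$, and replace each natural edge of the core by a single band. The new band is the composite of the translations along the natural edge, and its label is the concatenation of their labels. It is deleted if the composite has empty domain.
\end{dfn}

The new system has at most $3\rho-3$ bands, and $\|S\|$ has not increased. It is independent, or integral, if $S$ is. Every line survives, with the same label. A finite trajectory survives after deleting a prefix and a suffix which cross each band at most once, so its complexity drops by at most $2\|S\|$.

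\subsection{Examples}\label{examples}

An interval exchange without periodic points is an independent system with one vertex, all of whose non-trivial orbits are lines. For an example of the other kind, take $x_1+x_2+x_3=1$ and the three translations $[0,x_i)\to[1-x_i,1)$. For suitable parameters this system is independent and its orbits in $[0,1)$ are dense \cite{Le}. Points close to $0$ have valence $3$, while points of valence $1$ fill an interval.

We will bound the complexity of each trajectory, and that of the set of all lines. No similar bound holds for the set of all finite trajectories. To see this, fix an integer $k$ and consider three bands:
\[
\begin{array}{lll}
a:\ x\mapsto x+k&\text{on}&[0,k^2),\\
b:\ x\mapsto x+1&\text{on}&[k^2,k^2+k),\\
c:\ x\mapsto x+1&\text{on}&[k^2+k,k^2+2k).
\end{array}
\]
This system is independent. All words $a^ib^jc^l$ with $1\le i,j,l\le k$ are labels of trajectories, and about $k^2/2$ of them have length $k$.

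\subsection{Finite orbits}\label{tiles}

The following lemma is a standard part of Rips theory (compare \cite{Le,GLP}). Let $S^\eps$ be obtained from $S$ by replacing each $I_e$ by $[l_e,r_e-\eps)$, and deleting the bands which become empty.

\begin{lem}[Shrinking]\label{shrink}
If $S$ is independent and $\eps>0$, all orbits of $S^\eps$ are finite.
\end{lem}

\begin{proof}
Otherwise some orbit has an infinite subset $Y$ of diameter at most $\eps/2$ in some $\R_v$. For $x,y\in Y$, let $g_{xy}\in\pi_1(\Gamma,v)$ be the projection of the trajectory from $x$ to $y$. In $S$, this loop may be followed from any point of $[x,x+\eps)$. If $x\le y$ and $x\le z$, both $g_{xy}g_{xz}$ and $g_{xz}g_{xy}$ may therefore be followed from $x$, and both lead to $y+z-x$. As the orbit graph is a forest, $g_{xy}$ and $g_{xz}$ commute.

Fix $y_0\ne y_1$ in $Y$. Taking $x=\min(y,y_0,y_1)$, we see that every $g_{y_0y}$ commutes with $g_{y_0y_1}\neq1$. So these elements lie in a cyclic group. The total translation along a loop defines a homomorphism to $\R$, hence $Y-y_0$ lies in a cyclic subgroup of $\R$. This is impossible, since $Y$ is infinite and bounded.
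\end{proof}

Now suppose that all orbits of $S$ are finite. Let $\Sigma$ be a finite set of points containing all $l_e$ and $r_e$, and let $P$ be the union of the orbits of its elements. A \emph{tile} is an interval $[p,p')$, where $p<p'$ are consecutive points of $P$ in some $\R_v$. Each $I_e$ is a union of tiles. Since $\tau_e$ maps $P\cap I_e$ onto $P\cap I_{\bar e}$, it sends tiles to tiles.

Two tiles belong to the same \emph{family} if their left endpoints are in the same orbit. There are at most $\#\Sigma$ families. The tiles of a family have the same length, its \emph{width}. An orbit which meets one of them meets each of them exactly once, at the same distance from the left endpoint. This has three consequences.

\begin{itemize}
\item[(T1)] If $S$ is independent, the projection of a finite trajectory is determined by the tiles containing its endpoints.

\item[(T2)] Let $E$ be a finite union of sub-bands, and $U$ a finite union of half-open intervals. If each orbit contains at most twice as many links of $E$ as points of $U$, then $|E|\le2|U|$. To see this, put all endpoints into $\Sigma$ and sum over the families, weighted by their widths.

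\item[(T3)] Number the tiles of each $\R_v$ from left to right, and replace the $k$-th one by $[k,k+1)$. This gives an integral system on $\Gamma$, whose trajectories have the same projections as those of $S$. It is independent if $S$ is.
\end{itemize}

Conversely, an integral system has finite orbits, because its translations preserve fractional parts.

\subsection{Geometric trees}\label{geomtrees}

Let $T$ be a tree. A \emph{direction} at $x$ is a component of $T\setminus\{x\}$, and $x$ is a \emph{branch point} if there are at least three. Arc stabilizers being trivial, $\Stab(x)$ acts freely on the set of directions. In particular, $x$ is a branch point if $\Stab(x)\ne1$.

A word appears in $L(T)$ if and only if it appears in cyclically reduced words of arbitrarily small translation length \cite{CHL2}. The map $\calq$ has the following property \cite[\S2]{CHL3}. If $X_m$ is the prefix of length $m$ of $X$, and $x\in T$, then $X_mx$ converges to $\calq(X)$ in the observers' topology, which is generated by the components of complements of points.

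We use two index theorems, valid for all trees.

\begin{itemize}
\item[(I1)] \cite[\S III]{GL} There are at most $2N-2$ orbits of branch points, and point stabilizers are finitely generated.

\item[(I2)] \cite{CH} For $x\in T$ with stabilizer $H$, let
\[
\ind(x)=\#\bigl((\calq\m(x)\setminus\bo H)/H\bigr)+2\operatorname{rank}H-2.
\]
The sum of $\max(0,\ind(x))$ over all orbits is at most $2N-2$.
\end{itemize}

Let $K\subset T$ be a finite subtree such that $K_a=K\cap aK$ is non-empty for all $a\in\cala^{\pm1}$. Take disjoint copies $gK$ of $K$, for $g\in F$, and glue $gK$ to $gaK$ along $gK_a$. The result is an $\R$-tree which maps to $T$. The tree $T$ is \emph{geometric} if $K$ can be chosen so that this map is an isometry. This does not depend on the basis \cite{GL}.

Given such a $K$, let $\calg_K$ be the graph with vertex set $K$, and with an edge labelled $a$ from $x$ to $a\m x$ whenever $x\in K_a$. The following facts are proved in \cite[\S\S2, 3, 5]{CHL3}; see also \cite[\S I]{GL}.

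\begin{itemize}
\item[(G1)] Each segment of $T$ is covered by finitely many translates of $K$. If $h$ lies between $g$ and $g'$ in the Cayley tree of $F$, each segment from $gK$ to $g'K$ meets $hK$. In particular $gK\cap g'K\subset hK$.

\item[(G2)] The leaves of $L(T)$ are the labels of the bi-infinite paths in $\calg_K$. If $X$ is the label of a ray starting at $x$, then $\calq(X)=x$.
\end{itemize}

By (G1), the component of $x$ in $\calg_K$ has vertex set $Fx\cap K$, and fundamental group $\Stab(x)$.

\section{Computing the complexity}

This section deals only with systems of translations. We return to trees in Section \ref{secbord}. The key result is the following.

\begin{prop}\label{key}
For each $\rho$ there is a number $C(\rho)$ with the following properties. Let $S$ be an independent system on a connected graph of rank at most $\rho$, and let $n\ge1$.
\begin{enumerate}
\item Every trajectory $\gamma$ satisfies $\cp_\gamma(n)\le C(\rho)(n+\|S\|)$.
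\item The labels of all lines contain, together, at most $C(\rho)(n+\|S\|)$ words of length $n$.
\end{enumerate}
One may take $C(\rho)=2^{O(\rho^2)}$.
\end{prop}

The proof occupies the rest of the section.

\subsection{Passages}

Suppose that the bands of $S$ are divided into two sets $A$ and $B$. A \emph{passage} of a trajectory is the (possibly trivial) part of it lying between two consecutive links of $A$.

\begin{lem}[There are few passages]\label{passages}
Let $S=A\cup B$ be an independent system with at most $d$ bands, such that $B$ has finite orbits. Let $\calt$ be either one finite trajectory, or the set of all lines. Then the passages of $\calt$ have at most $R(d)=4d^2\,100^{8d}$ distinct projections to $\Gamma$.
\end{lem}

\begin{proof}
We use the tiles of $B$, taking for $\Sigma$ the endpoints of the intervals of both $A$ and $B$. There are $r\le4d$ families $\calf_1,\dots,\calf_r$, which we number so that their widths satisfy $w_1\ge\dots\ge w_r$. At stage $j$, the tiles of $\calf_1,\dots,\calf_j$ and their points are called \emph{wide}. The other tiles and their points are \emph{thin}.

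For $j=0,\dots,r$ we construct a set $A_j$ of at most $k_j=100^jd$ disjoint sub-bands of $A$ such that:
\begin{itemize}
\item[(i)] every link of $A$ which is used by $\calt$ belongs to $A_j$;
\item[(ii)] each of the two intervals of a member of $A_j$ is contained in a single wide tile, or contains only thin points.
\end{itemize}
This will prove the lemma. Indeed, at stage $r$ no point is thin. By (T1), the projection of a passage is then determined by the oriented members of $A_r$ which precede and follow it, and there are at most $4k_r^2$ choices.

We start with $A_0=A$. Given $A_j$, with $j<r$, let $W$ be the system consisting of $B$ and the members of $A_j$ whose two intervals are wide. Let $E$ be the set of remaining links of $A_j$, those with at least one thin endpoint. A $W$-orbit meeting a tile is either entirely wide, or is a thin orbit of $B$.

Call a link of $E$ \emph{dead} if it has a wide endpoint whose $W$-orbit is finite and is incident to no other link of $E$. Let $E'\subset E$ be the set of links which are not dead. We establish three facts.

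\smallskip
\emph{(a) A line contains no dead link. If $\calt$ is a finite trajectory, it contains at most two.}

Suppose that a trajectory of $\calt$ enters a finite $W$-orbit through a dead link. By (i), it can only leave through a link of $E$, and there is no other one. So it ends there. A dead link of $\calt$ must therefore be the first or the last link of $E$ on a finite trajectory.

\smallskip
\emph{(b) The dead links form a union of at most $4(d+k_j)$ sub-bands.}

Call \emph{singular} the endpoints of the intervals of $B$ and of $A_j$. There are at most $4(d+k_j)$ such points. Let $O$ be the finite $W$-orbit at the wide end of a dead link. Slide $O$ and the link to the left, until $O$ contains a singular point. The intervals being half-open, each point of $O$ stays in exactly the same intervals during this motion, including at its end. So the link remains dead. It also remains dead if we slide it slightly to the right. Each maximal interval of dead links is therefore half-open, and starts with the unique dead link incident to the $W$-orbit of some wide singular point.

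\smallskip
\emph{(c) We have $|E'|\le2(w_{j+1}+\dots+w_r)$.}

Let $U$ be the union of one tile from each thin family. Apply Lemma \ref{shrink} to the system $W\cup E'$. After deleting links of total length $O(\eps)$, all its orbits are finite. Let $Q$ be the set of endpoints of the deleted links.

Consider one of these finite orbits $O$, containing $q\ge1$ links of $E'$. They cut the tree $O$ into $q+1$ pieces. A piece which misses $Q$ is a whole $W$-orbit, and all links of $E'$ incident to it lie in $O$. If such a piece is thin, it meets $U$. If it is wide, it is finite and incident to a link which is not dead, so it is incident to at least two links of $E'$. Each link of $E'$ has at most one wide endpoint, so there are at most $q/2$ pieces of this last kind. It follows that $O$ contains at least $q/2$ points of $U\cup Q$. By (T2) we get $|E'|\le2|U|+O(\eps)$, and we let $\eps$ tend to $0$.

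\smallskip
We can now define $A_{j+1}$. Remove the dead links from $A_j$. If $\calt$ is a finite trajectory, put back its dead links, within at most two sub-bands of length $\le w_r$ consisting of dead links. By (a), condition (i) still holds. By (b), the number of sub-bands is now
\[
k'\le k_j+4(d+k_j)+2\le11k_j.
\]
By (c), the total length of their thin intervals is at most
\[
2(2rw_{j+1}+2w_r)\le20d\,w_{j+1}.
\]
An interval of length $\ell$ contains at most $2\ell/w_{j+1}+2$ endpoints of tiles of $\calf_{j+1}$. Cut the sub-bands at all such endpoints lying in their thin intervals. The resulting set $A_{j+1}$ satisfies (ii) at stage $j+1$, and has at most $k'+40d+4k'\le100k_j$ members.
\end{proof}

\subsection{Closing the sides}

Let $S$ be a system on a core graph. A vertex $v$ is \emph{closed on the left} if the minimum of $l_e$, over the oriented edges with origin $v$, is attained at least twice. Otherwise it is \emph{open on the left}, and the edge attaining the minimum is its \emph{leader}. We make the symmetric definitions on the right, using the maximum of $r_e$. The system is \emph{closed} if all vertices are closed on both sides.

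\begin{lem}[Closing is cheap]\label{closing}
Let $S$ be an integral system on a core graph, with some vertex open on the left, and let $\gamma$ be a finite trajectory. By increasing some of the $l_e$, one may obtain an integral system in which either a band has disappeared, or fewer vertices are open on the left. What remains of $\gamma$ is a trajectory $\gamma'$ satisfying
\[
\cp_\gamma(n)\le\cp_{\gamma'}(n)+4\|S\|+2n.
\]
The symmetric statement holds on the right.
\end{lem}

\begin{proof}
In this proof, open and closed refer to the left side. Let $v$ be open with leader $e$, and let $l'>l_e$ be the smallest left endpoint of the other intervals at $v$. The points of $I_e$ which are smaller than $l'$ have valence one. To \emph{trim} $e$ is to delete the links issuing from them. If the band disappears, we stop. Otherwise $l_e$ and $l_{\bar e}$ both increase by $l'-l_e$, and $e$ still attains the minimum at $v$.

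If $e$ is not a loop, $v$ is now closed, and the only other vertex affected is $t(e)$. Therefore the number of open vertices decreases, and we stop, except in two cases:
\begin{itemize}
\item $e$ is a loop and $v$ is still open, necessarily with leader $e$;
\item $e$ is not a loop, $t(e)$ was closed, and it is now open, necessarily with a leader different from $\bar e$.
\end{itemize}
In both cases we go on by trimming the leader of $t(e)$. The process ends, because $S$ is integral. The edges $e_0,e_1,\dots$ which are trimmed form a reduced path in $\Gamma$.

We claim that $o(e_i)=o(e_j)$ implies $e_i=e_j$. If not, choose a counterexample $i<j$ with $j$ minimal. We may assume that $i$ is the last visit to $v=o(e_j)$ before $j$. Then $j\ge i+2$, by the first case above. After the $i$-th move, $e_i$ attains the minimum at $v$. The only later change at $v$, before the $j$-th move, is the increase of $l_{\bar e_{j-1}}$. As $e_i$ is not the leader after this change, we must have $\bar e_{j-1}=e_i$. Hence $o(e_{j-1})=o(e_{i+1})$, and the minimality of $j$ gives $e_{i+1}=e_{j-1}=\bar e_i$. This contradicts the fact that the path is reduced.

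A link deleted in the $i$-th move issues from a point of valence one. If it belongs to what is left of $\gamma$, it is the first link, crossed as $e_i$, or the last link, crossed as $\bar e_i$. By the claim, the deleted prefix of $\gamma$ projects to a path which always leaves a given vertex by the same edge. A subword of length $n$ of its label is thus determined by the position of its first letter in the label of an oriented edge, so there are at most $2\|S\|$ such subwords. The same applies to the inverse of the deleted suffix.
\end{proof}

\subsection{A single trajectory}

We prove the first assertion of Proposition \ref{key}, by induction on $\rho$. It suffices to treat a finite trajectory $\gamma$. If $\rho\le1$, its projection consists of two embedded paths and a path winding around a circle, so $\cp_\gamma(n)\le4\|S\|$.

Suppose that $\Gamma$ has rank $\rho\ge2$. Fix $n$, and put $m=n+\|S\|$. We shall modify $S$ several times, deleting prefixes and suffixes of $\gamma$ as we go. Throughout, $S$ stays independent and $\|S\|\le6\rho m$. The total decrease of $\cp_\gamma(n)$ will be $O(\rho m)$. We say that \emph{the rank drops} if we reach a graph whose components all have rank less than $\rho$. In that case the induction hypothesis concludes the proof. It happens in particular when a band is deleted from a core graph.

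\smallskip
\emph{Step 1: closing.} For $\eps$ small, $\gamma$ is a trajectory of $S^\eps$. By Lemma \ref{shrink} and (T3), we may therefore assume that $S$ is integral. Straighten $S$. Unless the rank drops, $\Gamma$ is now a core graph of rank $\rho$ with at most $2\rho-2$ vertices. Apply Lemma \ref{closing} at most $2\rho-2$ times on each side. Moves on one side do not change the endpoints on the other side. So, unless the rank drops, $S$ becomes closed.

\smallskip
\emph{Step 2: unfolding.} The orbits are finite trees, so some point $x\in\R_v$ has valence one. Say $x\in I_e$. Let $J$ be the maximal subinterval of $I_e$ which contains $x$ and meets no other interval at $v$. Delete the links issuing from $J$. If $J=I_e$, the rank drops.

Otherwise, the band $e$ is replaced by its parts $e^-$ and $e^+$ on the left and on the right of $J$. They keep the label $\lambda(e)$, and one of them may be missing. Every interval at $v$ now lies on one side of $J$, so we may split $v$ into two vertices $v^-$ and $v^+$. Since $S$ was closed, both have valence at least $2$. There are two cases.

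If one of $e^\pm$ is missing, the new graph has one more vertex and the same number of edges. Either it is connected of rank $\rho-1$, or it consists of two core graphs whose ranks add up to $\rho$. The rank drops.

If both $e^-$ and $e^+$ exist, they have the same terminal vertex, so the new graph is a core graph of rank $\rho$. We check that the new system is closed. The left endpoint of $I_{\bar e}$ is inherited by $\bar e^-$, and its right endpoint by $\bar e^+$; the same holds for $I_e$. So the old minima and maxima are still attained twice. The interval of $e^-$ ends where $J$ begins. By maximality of $J$, so does another interval at $v$. Hence $v^-$ is closed on the right, and similarly $v^+$ is closed on the left.

In this last case $\|S\|$ increases by $|\lambda(e)|$, so it at most doubles. In all cases $\gamma$ loses at most its first and last links, so its label loses at most $2|\lambda(e)|$ letters. We repeat the move as long as $\|S\|<3\rho n$ and the rank has not dropped. At the end $\|S\|\le6\rho m$, and the label of $\gamma$ has lost $O(\rho m)$ letters.

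\smallskip
\emph{Step 3: removing a long band.} Now $\|S\|\ge3\rho n$, so some natural edge has a label of length at least $n$. Straighten again. Unless the rank drops, we get an integral system on a core graph of rank $\rho$, with fewer than $3\rho$ bands, in which some band $a$ satisfies $|\lambda(a)|\ge n$.

Write the projection of $\gamma$ as $\beta_0a^{\pm1}\beta_1\cdots a^{\pm1}\beta_s$, where the $\beta_i$ do not cross $a$. By Lemma \ref{passages}, applied with $A=\{a\}$, there are at most $R=R(3\rho)+2$ distinct paths $\beta_i$. Each of them lies in a component of $\Gamma\setminus a$, which has rank less than $\rho$.

Because $|\lambda(a)|\ge n$, each subword of length $n$ of the label of $\gamma$ is contained in the label of some $a^{\pm1}\beta_ia^{\pm1}$ (with the obvious changes if $i=0$ or $i=s$). It lies in $\lambda(a)^{\pm1}$, or in the label of $\beta_i$, or across one of the two junctions. By induction we get
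\[
\cp_\gamma(n)\le2\|S\|+R\,C(\rho-1)(n+\|S\|)+8Rn.
\]
This proves the first assertion, with $C(\rho)=O\bigl(\rho\,R(3\rho)\,C(\rho-1)\bigr)=2^{O(\rho^2)}$.

\subsection{The set of lines}

We now prove the second assertion of Proposition \ref{key}. By Remark \ref{aper}, there is no line if the rank is at most $1$. After straightening, we may therefore assume that $S$ has $d\le3\rho$ bands.

Fix $n$. Choose $\eps>0$ smaller than the lengths of the bands, and smaller than the absolute value of every non-zero sum of at most $n$ numbers $l_{\bar e}-l_e$. Cut each band in two, putting $[l_e,r_e-\eps)$ in $B$ and $[r_e-\eps,r_e)$ in $A$. This changes neither the orbit graph nor the labels of trajectories. By Lemma \ref{shrink}, the orbits of $B$ are finite. So each line contains infinitely many links of $A$ in both directions, and Lemma \ref{passages} applies.

A subword of length $n$ of a line is read along a segment with at most $n$ links. This segment contains at most one link of each band of $A$. Otherwise two distinct points of the same $\R_v$, at distance less than $\eps$, would be joined by at most $n$ links, contrary to the choice of $\eps$.

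The segment therefore extends to a trajectory $\beta_0a_1\beta_1\cdots a_s\beta_s$, where the $\beta_i$ are passages, the $a_i$ are links of $A$, and $s\le d$. These trajectories have at most $(d+1)(2d)^dR(2d)^{d+1}=2^{O(\rho^2)}$ distinct projections. Applying the first assertion to each of them, and enlarging $C(\rho)$, completes the proof of Proposition \ref{key}.\qed

\section{Complexity of points on the boundary}\label{secbord}

Let $T$ be a geometric tree, with $K$ and $\calg_K$ as in Subsection \ref{geomtrees}.

\begin{thm}\label{bord}
Let $X\in\bo F$. If $\calq(X)\in T$ and $X\notin\bo\Stab(\calq(X))$, there is a number $D$ such that $n<\cp_X(n)\le C_Nn+D$ for all $n\ge1$.
\end{thm}

To apply Proposition \ref{key}, we have to cut $K$ into arcs. The number of arcs cannot be bounded in terms of $N$. But if we cut along orbits, we can bound the rank of the resulting graph, and this is all that matters. We first record a well-known fact.

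\begin{lem}\label{infinite}
Every component of $\calg_K$ is infinite.
\end{lem}

\begin{proof}
Suppose that $O=Fx\cap K$ is finite. Choose $\delta>0$ smaller than the distance from any point of $O$ to any $K_a$ not containing it. For $z\in K$, let $\varphi(z)=\min(\delta,d(z,O))$. If $z\in K_a$ and $\varphi(z)<\delta$, the point of $O$ closest to $z$ is in $K_a$, so $\varphi(a\m z)\le\varphi(z)$. By symmetry, $\varphi$ is constant on the components of $\calg_K$. It therefore extends to an invariant function on $T$, which is $1$-Lipschitz by (G1). This function vanishes on a dense orbit, hence everywhere. So $K$ is a point, and so is $T$, a contradiction.
\end{proof}

\begin{lem}[Cutting along orbits]\label{cut}
There exist a finite subgraph $Z\subset\calg_K$ and an independent system $S$, labelled by letters of $\cala^{\pm1}$, with the following properties.
\begin{enumerate}
\item The components of $\calg_K$ which meet $Z$ are those consisting of branch points of $T$. Each of them is the union of one component of $Z$ and of one-ended trees, each attached by a single edge. There are at most $6N-6$ such trees in all.
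\item If a ray in $\calg_K$ visits each vertex finitely many times, some tail of it has the same label as a trajectory of $S$. A bi-infinite path in $\calg_K$ which avoids $Z$ has the same label as a line of $S$.
\item The graph of $S$ has at most $14N$ components, each of rank at most $14N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $O$ be the component of a point $x$ in $\calg_K$, and let $H=\Stab(x)$. Then $O$ is a subgraph of the Schreier graph of $H$, and carries its fundamental group, which is finitely generated by (I1). By (G2), rays from $x$ to distinct ends of $O$ are labelled by points of $\calq\m(x)\setminus\bo H$ in distinct $H$-orbits. So $O$ has at most $\ind(x)+2$ ends.

By (I1) and (I2), at most $2N-2$ components consist of branch points, and together they have at most $6N-6$ ends. In each of them choose a finite connected subgraph which contains all cycles and all branch points of $K$ in that component. Take it large enough to separate the ends, and add to it the finite components of its complement. The union $Z$ of these subgraphs satisfies (1). We also write $Z$ for its set of vertices.

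\smallskip
\emph{The system.} Define a graph $\Gamma_0$ as follows. Its vertices are the components of $K\setminus Z$, which are arcs. For $a\in\cala$, each non-degenerate component $J$ of $K_a\setminus(Z\cup aZ)$ gives an edge labelled $a$, from the arc containing $J$ to the arc containing $a\m J$.

Let $\Gamma$ be the double cover of $\Gamma_0$ whose vertices are the oriented arcs. Identify each oriented arc $v$ with an interval of $\R_v$, preserving lengths and orientation. For the edge $e$ given by an oriented $J$, let $I_e$ be the half-open interval with the same endpoints as $J$. This defines $S$.

A point of $I_e$ stands for a point of $K$ together with the direction on its right, and a link labelled $a$ applies $a\m$ to this direction. There is at most one link with a given label at each point, so labels of trajectories are reduced words. No non-trivial element fixes a direction, so $S$ is independent.

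\smallskip
\emph{Proof of (2).} Suppose that a path in $\calg_K$ avoids $Z$, and the finitely many extremal points of $K$ and of the $K_a$. Then a direction may be carried along it, so it lifts to a trajectory of $S$. This proves the statement about rays.

Now let $(x_i)_{i\in\Z}$ be a bi-infinite path avoiding $Z$, and write $x_i=g_i\m x_0$, where $(g_i)$ is the corresponding geodesic in the Cayley tree. By (1), $x_0$ is not a branch point of $T$. Its component is thus a tree, and the $x_i$ are distinct. For $|i|$ large, $x_i$ is not extremal in $K$, so $g_iK$ contains an initial arc of both directions at $x_0$. By (G1), this is then true for all $i$. Either direction may be carried along the whole path, and gives a line of $S$.

\smallskip
\emph{Proof of (3).} For $z\in K$, let $\nu(z)$ be the valence of $z$ in $K$. For an edge $\eta$ of $\calg_K$ from $y$ to $a\m y$, let $\nu(\eta)$ be the valence of $y$ in $K_a$. Removing a point of valence $\nu$ from a finite forest increases the number of components by $\nu-1$. Hence
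\[
\chi(\Gamma_0)\ge1-N+\sum_{z\in Z}(\nu(z)-1)-\sum_\eta(\nu(\eta)-1),
\]
where $\eta$ runs over the edges of $\calg_K$ with an endpoint in $Z$.

At most $6N-6$ of these edges do not belong to $Z$. Each has an endpoint which is not a branch point of $K$, so it satisfies $\nu(\eta)\le2$. The terms coming from the vertices and edges of a component $Z'$ of $Z$ add up to $\chi(Z'')-\chi(Z')$, where $Z''$ is the graph whose vertices are the directions in $K$ at the points of $Z'$, joined when they correspond under an edge of $Z'$. This graph is a non-empty forest, because no non-trivial element fixes a direction. So $\chi(Z'')\ge1\ge\chi(Z')$. We conclude that $\chi(\Gamma_0)\ge-7(N-1)$, and $\chi(\Gamma)\ge-14(N-1)$.

It remains to see that every component of $\Gamma$ has negative Euler characteristic. Each arc contains a point whose orbit avoids $Z$ and the extremal points of $K$ and of the $K_a$. By Lemma \ref{infinite}, this point is the origin of a ray in $\calg_K$, which lifts to $S$. By Remark \ref{aper}, the projection of this lift is not eventually periodic, so it lies in a component of rank at least $2$.
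\end{proof}

\begin{proof}[Proof of Theorem \ref{bord}]
Let $x=\calq(X)$, and choose $g$ with $x\in gK$. There is $m_0$ such that the prefix $X_m$ lies between $g$ and $X_k$ whenever $m_0\le m\le k$.

We claim that $x\in X_mK$ for all $m\ge m_0$. If this fails for some $m$, fix $y\in K$. By (G1), the segments $[x,X_ky]$ with $k\ge m$ all meet $X_mK$, so they contain the bridge from $x$ to $X_mK$. The midpoint of this bridge separates $x$ from all these points $X_ky$. This contradicts their convergence to $x$ in the observers' topology.

The points $X_m\m x$, for $m\ge m_0$, thus form a ray in $\calg_K$ labelled by a tail of $X$. If it visited a vertex infinitely often, $X$ would be a limit of elements $X_kX_m\m\in\Stab(x)$, contrary to our assumption. By Lemma \ref{cut}, some tail of $X$ is the label of a trajectory of $S$. Proposition \ref{key} now gives $\cp_X(n)\le C(14N)n+D$.

For the lower bound, it suffices by \cite{MH} to show that $X$ is not eventually periodic. Suppose $X=\lim h^k$, with $h\in F$. Since $\calq(X)$ belongs to $T$, the element $h$ is elliptic, and $\calq(X)$ is its fixed point. Then $X\in\bo\Stab(x)$, again a contradiction.
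\end{proof}

\section{Complexity of laminations}

\subsection{Geometric trees}

\begin{thm}\label{lam}
Let $T$ be a geometric tree.
\begin{enumerate}
\item If the action is free, there is $D$ such that $n<\cp_{L(T)}(n)\le C_Nn+D$ for all $n\ge1$.
\item If the action is not free and all point stabilizers are cyclic, $\cp_{L(T)}$ is quadratic.
\item If some point stabilizer is not cyclic, $\cp_{L(T)}$ grows exponentially.
\end{enumerate}
\end{thm}

\begin{proof}
By (G2) we have to count the subwords of the labels of bi-infinite paths in $\calg_K$. Let $Z$ and $S$ be given by Lemma \ref{cut}. By the second assertion of Proposition \ref{key}, the paths which avoid $Z$ contribute at most $14N\,C(14N)(n+\|S\|)$ words of length $n$.

Let $Y_1,\dots,Y_b$, with $b\le6N-6$, be the labels of the rays which start in $Z$ and run through the one-ended trees of Lemma \ref{cut}. As above, there is $D'$ such that $\cp_{Y_i}(n)\le C(14N)n+D'$. A bi-infinite path which leaves $Z$ has to follow one of these rays forever.

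\smallskip
(1) If the action is free, $Z$ is a forest. A bi-infinite path meeting $Z$ then has label $Y_i\m\sigma Y_j$, where $\sigma$ is determined by $i$ and $j$. There are at most $b^2$ such labels, and each has complexity at most $2(C(14N)n+D')+n+|\sigma|$. This proves the upper bound. The lower bound follows from Theorem \ref{bord}, applied to half of a leaf.

\smallskip
(2) Each component of $Z$ has rank at most $1$, so $Z$ contains $O(n)$ paths of length at most $n$. Consider a word of length $n$ read along a bi-infinite path meeting $Z$. Either it is a subword of some $Y_i^{\pm1}$, or it has the form $u\sigma v$. Here $u$ is a suffix of some $Y_i\m$, the word $\sigma$ is the label of a path in $Z$, and $v$ is a prefix of some $Y_j$; each of the three may be empty. There are $O(n)$ choices for $\sigma$ and at most $n+1$ for the length of $u$, so $\cp_{L(T)}(n)=O(n^2)$.

For the lower bound, take a component of $\calg_K$ containing a cycle. It is infinite by Lemma \ref{infinite}, so some ray leaves the cycle at a vertex $x$. Let $Y$ be the label of the ray, and let $c$ be the label of the cycle read from $x$, with length $q$. The first letter of $Y$ differs from those of $c$ and $c\m$. Hence $Y\m c^kY$ is a leaf for every $k\ge1$, and in this leaf the block $c^k$ is a maximal subword with period $q$.

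For $n/2+q\le kq\le n-2$, consider the $n-kq-1$ subwords of length $n$ which contain this block and at least one letter on each side. Two distinct maximal subwords with period $q$ overlap in fewer than $q$ letters. So the block is the only one of length at least $n/2+q$ in the subword, and the subword determines $k$ and the position of the block. Summing over $k$ gives a quadratic lower bound.

\smallskip
(3) Some component of $Z$ has rank at least $2$. Its core contains exponentially many paths of length $n$ starting at a given vertex. They have distinct labels, and they extend to bi-infinite paths.
\end{proof}

A fully irreducible $\Phi\in\Out(F)$ is \emph{parageometric} if its attracting tree $T_+$ is geometric but $\Phi$ is not induced by a homeomorphism of a surface. The action on $T_+$ is then free (see \cite{botany}), and the attracting lamination of $\Phi\m$ is contained in $L(T_+)$ (see \cite{KL}). We deduce:

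\begin{cor}\label{para}
If $\Phi$ is parageometric, the attracting lamination $\Lambda$ of $\Phi\m$ satisfies $\limsup\cp_\Lambda(n)/n\le C_N$, in every basis.\qed
\end{cor}

\subsection{Non-geometric trees}

\begin{thm}\label{nongeom}
Let $F=F(a,b,c)$, and let $f$ be a positive function with $\log f(n)=o(n)$. There is a tree $T$, with a free action, such that $\cp_{L(T)}(n)>f(n)$ for infinitely many $n$.
\end{thm}

\begin{proof}
We work in compactified Outer space $\overline{CV}$, viewed as a compact space of translation length functions $\|\cdot\|_T$. We normalize them so that the lengths of the words with at most two letters add up to $1$. An automorphism $\alpha$ acts by $\|\alpha(g)\|_{\alpha T}=\|g\|_T$, up to scaling.

Let $\psi$ be the Tribonacci automorphism $a\mapsto ab$, $b\mapsto ac$, $c\mapsto a$. It is fully irreducible and has no periodic conjugacy class. It fixes two points $T_0$ and $T_1$ of $\overline{CV}$, which are free actions (see \cite{botany}). Applying $\psi$ to an element multiplies its length by a constant, which is smaller than $1$ in $T_0$ and larger than $1$ in $T_1$. By \cite{LL}, the maps $\psi^m$ converge to $T_0$ uniformly on compact subsets of $\overline{CV}\setminus\{T_1\}$.

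For a positive word $w$ in $a$ and $b$, let $\alpha_w$ fix $a$ and $b$ and send $c$ to $cw$. Let $\calc\subset\overline{CV}$ be the compact set defined by $\|ab\|\le\|a\|$. Since $ab=\psi(a)$, it contains all trees $\alpha_wT_0$, but not $T_1$.

We construct positive automorphisms $\Phi_k$ and nested closed neighborhoods $U_k$ of $\Phi_kT_0$, starting from $\Phi_1=\mathrm{id}$. Enumerate the non-trivial elements of $F$. Given $\Phi_k$, choose $\Theta_k=\Phi_k\psi^{j_k}$, with $j_k\ge3$ large, and then $U_k$, so that in every tree of $U_k$:
\begin{itemize}
\item[(i)] the first $k$ non-trivial elements have positive length;
\item[(ii)] $\Theta_k(g)$ has length less than $1/k$, for every word $g$ with at most two letters.
\end{itemize}
Next choose $m_k\ge3$ such that $\Phi_k\psi^{m_k}\calc$ lies in the interior of $U_k$. Let $M_k$ bound the lengths of the words $\Phi_k\psi^{m_k}(a)$ and $\Phi_k\psi^{m_k}(b)$. Choose $s_k\ge k$ such that $n_k=M_ks_k$ satisfies $2^{s_k}>n_kf(n_k)$. Finally, let $w_k$ contain all positive words of length $s_k$ in $a$ and $b$, and put
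\[
\Phi_{k+1}=\Phi_k\psi^{m_k}\alpha_{w_k}.
\]
Then $\Phi_{k+1}T_0$ lies in the interior of $U_k$, and the construction continues.

Let $T\in\bigcap U_k$. By (i), the action is free. By (ii), the axes of the three elements of the basis $\Theta_k(\cala)$ are pairwise less than $1/k$ apart. Some point $x$ is therefore within $1/k$ of all three, and these elements move it by at most $3/k$. The translates of the segments joining $x$ to its three images form an invariant subtree, so they cover $T$. Thus the orbit of $x$ is $3/k$-dense, and every orbit is $6/k$-dense. As $k$ is arbitrary, orbits are dense.

The word $\Theta_k(a)$ is positive, hence cyclically reduced, and its translation length tends to $0$. It contains $\Phi_i(c)$ for all $i\le k$, because the image of every letter under $\psi^j$ contains $c$ when $j\ge3$. So all words $\Phi_i(c)$ appear in $L(T)$. Now $\Phi_{k+1}(c)$ contains $\Phi_k\psi^{m_k}(w_k)$, which has at least $2^{s_k}$ distinct non-empty subwords of length at most $n_k$. Since $\cp_{L(T)}$ is non-decreasing, we get $\cp_{L(T)}(n_k)\ge2^{s_k}/n_k>f(n_k)$.
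\end{proof}

\end{document}
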